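\documentclass[11pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\JM}{JM}
\DeclareMathOperator{\FT}{FT}
\DeclareMathOperator{\pTr}{pTr}
\newcommand{\one}{\mathbf{1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPbar}{\overline{\mathbb{CP}}{}^2}
\newcommand{\slN}{\mathfrak{sl}_N}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\sn}{\mathsf{n}}
\newcommand{\se}{\mathsf{e}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
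\numberwithin{equation}{section}

\title{An adjunction inequality for the $\slN$ Rasmussen invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Deformations of $\slN$ Khovanov--Rozansky homology give slice genus
bounds which generalize Rasmussen's invariant. For $N=2$, work of
Manolescu--Marengon--Sarkar--Willis and of Ren extends the bound to an
adjunction inequality for surfaces in connected sums of $\CPbar$. We prove this
inequality over $\C$ for every $N$, every exterior color and every deformation
with distinct roots. The main step computes the invariants of the $(n,n)$ torus
link with arbitrary orientations, using the recursion between categorified
Young symmetrizers and Jucys--Murphy complexes. We then deduce that none of
these invariants can distinguish a knot which is slice in a Gluck twist from a
slice knot.
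\end{abstract}

\section{Introduction}
Rasmussen's invariant $s$~\cite{Ras} bounds the slice genus without using gauge
theory, and for this reason Freedman, Gompf, Morrison and Walker~\cite{FGMW}
proposed it as a test for exotic $4$-spheres. Its behavior outside the $4$-ball
is governed by the following adjunction inequality. Let $\Sigma$ be an oriented
cobordism from $L_0$ to $L_1$ in $([0,1]\times S^3)\,\#\,r\CPbar$, each
component of which meets $L_1$, and let $d_1,\dots,d_r$ be its intersection
numbers with the exceptional spheres. Then
\begin{equation}\label{eq:adj}
s(L_1)\leq s(L_0)-\chi(\Sigma)+\sum_{i=1}^r|d_i|(|d_i|-1).
\end{equation}
Manolescu, Marengon, Sarkar and Willis~\cite{MMSW} proved this when all $d_i$
vanish, and concluded that the proposed test fails on Gluck twists.
Ren~\cite{Ren} proved the general case.

Lobb~\cite{Lobb09} and Wu~\cite{Wu09,Wu11} defined analogs of $s$ from $\slN$
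homology. They contain information that $s$ does not~\cite{Lew}, and they
depend on the chosen deformation~\cite{LL16}. To our knowledge it has been
open, for every $N\geq3$, whether they satisfy~\eqref{eq:adj} and whether they
could detect an exotic Gluck twist. Both questions lead to the link
$\Lambda_{a,b}$ obtained from the torus link $T(a+b,a+b)$ by reversing $b$
components. The computations in~\cite{MMSW,Ren} use the fact that reversing a
component only shifts the Khovanov complex. This is false for $N\geq3$.

Now, \c{C}ataltepe~\cite{Cat} studies full twists in type $\mathbb{B}$ by a
scheme that originates in type $\mathbb{A}$ with Hogancamp and
Elias~\cite{Hog18,EH19}. A Jucys--Murphy complex multiplied by a symmetrizer
receives an eigenmap of degree $q$, whose cone kills all non-identity
Bott--Samelson bimodules in the next rank. A partial trace then proves parity, and parity removes
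the obstructions to the next eigenmap. We apply this scheme, in type
$\mathbb{A}$, to $\Lambda_{a,b}$. What makes it useful here is that the
eigenmap links a new strand with a whole symmetrized bundle at the cost of a
single factor of $q$, whatever the size of the bundle. Crossing changes would
cost one factor for each strand.

To bring $\Lambda_{a,b}$ within reach of Soergel bimodules, we trade each
reversed strand for $N-1$ forward strands. The eigenmaps then give a cycle of
the smallest possible degree, as we show in Section~\ref{sec:main}. From it we
obtain Theorem~\ref{thm:adjunction}, which proves~\eqref{eq:adj} for all $N$ and
all exterior colors, and Theorem~\ref{thm:gluck} on Gluck twists.

\subsection*{Acknowledgements}
The reduction of~\eqref{eq:adj} to the links $\Lambda_{a,b}$, and its use for
Gluck twists, are taken from~\cite{MMSW}. Other debts are listed in
Section~\ref{sssec:earlier}.

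\medskip\noindent\textbf{AI disclosure:} This paper was derived and written by
an AI system.

\section{Preliminaries}
We work over $\C$. Complexes are bigraded, with cohomological shift $T$ and
internal shift $Q$. As in~\cite{Cat}, we put $q=Q^2$ and $t=T^2Q^{-2}$, so that
$t^{1/2}=TQ^{-1}$. A bigraded vector space is \textbf{even} if it vanishes in
odd $T$-degrees. Quantum integers are symmetric in $Q$, and a Laurent polynomial
in front of a complex denotes a direct sum of shifts.

\subsection{Rouquier complexes}
Let $R_m=\C[x_1,\dots,x_m]$ with $\deg x_i=q$. Let $\cK_m$ be the homotopy
category of bounded-above complexes of graded $R_m$-bimodules, with unit
$\one=R_m$. We write tensor products by juxtaposition, and we induce from
$\cK_\ell$ to $\cK_m$ without comment by adding strands on the right. Put
$B_i=Q^{-1}R_m\otimes_{R_m^{s_i}}R_m$. The Rouquier complexes of the braid
generators are
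\[\sigma_i=(B_i\to t^{1/2}\one),\qquad \sigma_i^{-1}=(t^{-1/2}\one\to B_i),\]
where the composite $\one\to B_i\to\one$ is $x_i-x_{i+1}$. We use the same
symbol for a braid and its Rouquier complex. Multiplications by the variables
at the two ends of a strand are homotopic.

We write $\bar w$ for the reverse of a braid word $w$, and $\FT_{[i,j]}$ for the
full twist on strands $i,\dots,j$. We put $\FT_m=\FT_{[1,m]}$ and
$\JM_{\ell+1}=\sigma_\ell\cdots\sigma_1\sigma_1\cdots\sigma_\ell$.

\begin{definition}
For $X\in\cK_m$, let $\cH(X)$ be the bigraded $R_m$-module
$H^\bullet\Hom(\one,X)$. An element of $\cH(X)$ is \textbf{nonzero at}
$z\in\C^m$ if its image in $\cH(X)/(x_1-z_1,\dots,x_m-z_m)\cH(X)$ is nonzero.
\end{definition}

\noindent Since a braid $\tau$ is invertible in $\cK_m$, conjugation gives an
isomorphism $\cH(X)\cong\cH(\tau X\tau^{-1})$. It permutes the actions of the
$x_i$ according to $\tau$.

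\subsection{Partial trace functors}
\begin{definition}
The \textbf{partial trace} $\pTr:\cK_{m+1}\to\cK_m$ replaces each term $M$ by
$\{v\in M: x_{m+1}v=vx_{m+1}\}$. The \textbf{left partial trace} $\pTr'$ is
defined in the same way using $x_1$, after which the strands are renumbered.
\end{definition}

\noindent Clearly $\cH(\pTr X)=\cH(X)=\cH(\pTr'X)$. Bott--Samelson bimodules are
free on each side, so both functors commute with tensoring by complexes of
Bott--Samelsons that do not involve the traced strand. We need the following
form of the Markov moves.

\begin{lemma}\label{lem:markov}
For $\ell\geq1$ and $X\in\cK_\ell$, we have $\pTr(X\sigma_\ell)\simeq t^{1/2}X$
and $\pTr(X\sigma_\ell^{-1})\simeq0$.
\end{lemma}
\begin{proof}
The kernel of $v\mapsto x_{\ell+1}v-vx_{\ell+1}$ on $B_\ell$ is the image of
$\one\to B_\ell$. The image and cokernel of this operator are free left modules,
so taking the kernel commutes with tensoring by $X$. Thus
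$\pTr(X\sigma_\ell^{-1})$ is a shifted cone of an isomorphism. Likewise
$\pTr(X\sigma_\ell)$ is $t^{1/2}$ times the cone of right multiplication by
$x_\ell-x_{\ell+1}$ on $X[x_{\ell+1}]$, which is a split injection with
cokernel $X$.
\end{proof}

\subsection{Symmetrizers and Jucys--Murphy complexes}
\begin{definition}
A complex $X\in\cK_\ell$ is \textbf{absorbing} if $XB_i\simeq0$ for
$1\leq i<\ell$.
\end{definition}

\noindent If $X$ is absorbing, then $X\sigma_i^{\pm1}\simeq t^{\pm1/2}X$. Also,
right multiplication by $x_i-x_{i+1}$ is null-homotopic on $X$, because it
factors through $XB_i$. The next theorem is the type $\mathbb{A}$ original
of~\cite[Lemma 3.1]{Cat}.

\begin{thm}[\cite{Hog18}, see also \cite{EH19}]\label{thm:symmetrizer}
For each $\ell\geq1$ there is an absorbing complex of Soergel bimodules
$\mathbf{P}_\ell\in\cK_\ell$ with the following two maps.
\begin{enumerate}[label=(\arabic*)]
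\item A map $\one\to\mathbf{P}_\ell$ whose cone is equivalent to a bounded-above
complex of sums of non-identity indecomposable Soergel bimodules.
\item An eigenmap $\beta_\ell:q\mathbf{P}_\ell\to\mathbf{P}_\ell\JM_{\ell+1}$
whose cone is absorbing in $\cK_{\ell+1}$.
\end{enumerate}
\end{thm}

\noindent If $X\in\cK_\ell$ is absorbing, then (1) gives
$X\mathbf{P}_\ell\simeq X$. So (2) gives an absorbing complex
$X^+:=X\Cone(\beta_\ell)\in\cK_{\ell+1}$ and an exact triangle
\begin{equation}\label{eq:triangle}
qX\longrightarrow X\JM_{\ell+1}\longrightarrow X^+.
\end{equation}

\subsection{Complexes of webs}
Fix $N\geq2$, and let $S$ be the ring of symmetric polynomials in $N$ variables
of degree $q$. We use equivariant colored Khovanov--Rozansky
homology~\cite{Wu12} in its formulation by foams~\cite{QR,RobW,ETW}. A web is a
planar oriented trivalent graph whose edge labels add at each vertex. It is zero
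if a label exceeds $N$. A closed web diagram $D$, possibly with crossings, has a
complex $\br{D}$ of free graded $S$-modules. Positive and negative crossings
with labels $i\geq j$ are resolved as
\begin{equation}\label{eq:rickard}
\Gamma_j\to t^{1/2}\Gamma_{j-1}\to\dots\to t^{j/2}\Gamma_0
\qquad\text{and}\qquad
t^{-j/2}\Gamma_0\to\dots\to\Gamma_j,
\end{equation}
where $\Gamma_k$ is the usual ladder web with largest label $i+k$. If $i=j$,
then $\Gamma_0$ is the oriented resolution. Symmetric polynomials in $i$
variables act at an edge labeled $i$, and we call these operators
\textbf{decorations}. We use the following facts from the cited papers.
\begin{enumerate}[label=(W\arabic*)]
\item Up to homotopy equivalence, $\br{D}$ is unchanged by the second and third
Reidemeister moves and by sliding a vertex over or under a strand. Adding a
positive curl to an edge labeled $i$ multiplies it by $\theta_i^{-1}$, where
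$\theta_i=Q^{i(N-i)}t^{-i/2}$.
\item A circle labeled $i$ may be removed for a factor $\qbinom{N}{i}$. A digon
with parallel sides $i,j$ may be removed for a factor $\qbinom{i+j}{i}$. In both
cases the summands are included by decorating one foam, which includes the
summand of lowest degree. A digon with oppositely oriented sides $i+j$ and $j$,
on an edge labeled $i$, may be removed for a factor $\qbinom{N-i}{j}$.
\item Decorations slide through crossings up to homotopy~\cite{RoseW}. The
equivalences above are local, so they commute with decorations placed
elsewhere.
\item There is a graded monoidal functor from Bott--Samelson bimodules to webs
and foams~\cite{EK,MV,QR}. It takes the $x_i$ to decorations on strands labeled
$1$, takes $B_i$ to the web which merges and splits strands $i,i+1$, and takes
$\sigma_i^{\pm1}$ to the complexes~\eqref{eq:rickard}.
\end{enumerate}

Fix a label $1\leq c\leq N-1$ and put $\nu=c(N-c)$. The uncolored theory is the
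case $c=1$. If $D$ is a diagram of an oriented link $L$, with writhe $w$ and all
components labeled $c$, then $C(L):=\theta_c^{\,w}\br{D}$ is a link invariant.
It takes split unions to tensor products.

\subsection{Deformations and Rasmussen invariants}
Fix a set $Z\subset\C$ of $N$ elements. Evaluation at $Z$ is a homomorphism
$S\to\C$, and the cohomology of $\br{D}\otimes_S\C$ is the \textbf{deformed
homology} of $D$. We write $H_Z(L)$ for the cohomology of $C(L)\otimes_S\C$. The
images of the elements of $Q$-degree at most $j$ form a subcomplex, and these
subcomplexes induce an increasing filtration $\mathcal{F}_j$ of $H_Z(L)$.

After evaluation, the decorations at an edge labeled $i$ act through the algebra
of functions on the $i$-element subsets of $Z$. We refer to these subsets as
\textbf{colors}. The following facts are proved
in~\cite{Gor,Lobb09,Wu09} for $c=1$ and in~\cite{Wu11,RoseW,ETW} in general.
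\begin{enumerate}[label=(D\arabic*)]
\item The deformed homology of a closed web is a sum of one-dimensional joint
eigenspaces for the decorations. They are indexed by the colorings of the edges
in which, at each vertex, the largest color is the disjoint union of the other
two.
\item The space $H_Z(L)$ is a sum of one-dimensional joint eigenspaces, indexed
by the colorings of the components of $L$. The $T$-degree of a coloring is
$\sum\pm(|I\cap I'|-c)$, summed over the crossings, where $\pm$ is the sign of
the crossing and $I,I'$ are the colors meeting there.
\item A movie of an oriented cobordism $\Sigma\subset[0,1]\times S^3$ from $L_0$
to $L_1$, without closed components, induces a chain map $C(L_0)\to C(L_1)$ of
degree $Q^{-\nu\chi(\Sigma)}$. On $H_Z$, its matrix entry between two colorings
is nonzero exactly when they extend to a coloring of the components of $\Sigma$.
\end{enumerate}

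\begin{definition}
For a $c$-element subset $I\subset Z$, let $\pi_I:H_Z(L)\to\C$ be the projection
to the line on which every component has color $I$. Put
\[j_I(L)=\min\{j:\pi_I(\mathcal{F}_jH_Z(L))\neq0\},\qquad
s_I(L)=j_I(L)/\nu+1.\]
For a knot $K$, let $j_1(K)\leq\dots\leq j_{\binom Nc}(K)$ be the degrees of a
homogeneous basis of the associated graded space of $H_Z(K)$.
\end{definition}

\noindent Up to normalization and mirror conventions, the $j_k$ with $c=1$ are
the unreduced invariants of Lewark and Lobb~\cite{LL16}, and the mean of the
first and last $j_k$ is Wu's colored Rasmussen invariant~\cite{Wu11}. If $c=1$
and $Z$ consists of the $N$th roots of unity, then $s_N=j_1/(N-1)+1$ is the
Lobb--Wu invariant, scaled to equal twice the genus on positive knots.

If every component of the cobordism in (D3) meets $L_1$, then its map composed
with $\pi_I$ is a nonzero multiple of $\pi_I$. In that case
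\begin{equation}\label{eq:cylinder}
j_I(L_1)\leq j_I(L_0)-\nu\chi(\Sigma).
\end{equation}

\subsubsection{Earlier work on eigenmaps and torus links}\label{sssec:earlier}
The recursion in Section~\ref{ssec:parity} is that
of~\cite{EH19,Hog17}, rewritten for arbitrary absorbing complexes. Maps
$\one\to\FT_m$ with the degrees in Lemma~\ref{lem:eigenmaps} were constructed,
for partitions, by Elias and Hogancamp~\cite{EHdiag}; see also~\cite{GH}. We do
not claim these as new. We give the construction because we need to know at
which points the maps are nonzero. The new results are
Theorem~\ref{thm:torus} and its consequences for $N\geq3$. For $N=2$ the value
of $s(\Lambda_{a,b})$ is due to~\cite{MMSW} when $a=b$ and to~\cite{Ren} in
general. Morrison, Walker and Wedrich~\cite{MWW} give genus bounds in
$4$-manifolds for all $N$, expressed through skein lasagna modules. Our bounds
involve only the invariants of the boundary links.

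\section{Eigenmaps for full twists with mixed orientations}\label{sec:main}
We state all the steps first. Let $\ell,k\geq0$, and let
$\mathbf{p}=(p_1,\dots,p_k)$ be integers with $\ell\geq p_1\geq\dots\geq p_k\geq0$. Define a
pure braid on $\ell+k$ strands by
\[\gamma(\ell;\mathbf{p})=w\,\bar w\,\FT_{[\ell+1,\ell+k]},\qquad
w=u_1\cdots u_k,\qquad
u_j=\sigma_{\ell+j-1}\sigma_{\ell+j-2}\cdots\sigma_{\ell+j-p_j}.\]
The word $u_j$ has $p_j$ letters. We use exponents for repeated entries, so that
for example $\gamma(1;1^{m-1})=\FT_m$.

\begin{lemma}\label{lem:parity}
If $X\in\cK_\ell$ is absorbing and $\cH(X)$ is even, then
$\cH(X\gamma(\ell;\mathbf{p}))$ is even.
\end{lemma}

\noindent For a composition $\lambda$ of $m$, put
$\sn(\lambda)=\sum_i(i-1)\lambda_i$ and
$\se(\lambda)=\sum_i\binom{\lambda_i}{2}$. The \textbf{blocks} of $\lambda$ are
the consecutive intervals of $\{1,\dots,m\}$ of lengths
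$\lambda_1,\lambda_2,\dots$.

\begin{lemma}\label{lem:eigenmaps}
Let $z\in\C^m$ satisfy $z_i=z_j$ exactly when $i$ and $j$ lie in the same block
of $\lambda$. There is a class $\alpha\in\cH(\FT_m)$ of degree
$q^{\sn(\lambda)}t^{\se(\lambda)}$ which is nonzero at $z$.
\end{lemma}

\noindent This has the following meaning for deformed homology. We write
$\widehat{Y}$ for the braid-like closure of $Y$.

\begin{corollary}\label{cor:injective}
Let $Y$ be a web diagram from $m$ forward strands labeled $1$ to $m$ such
strands. Let $z\in Z^m$ be a sequence whose distinct entries, taken in some
order, occur $\lambda_1,\lambda_2,\dots$ times. There is a chain map
$\br{\widehat{Y}}\to\br{\widehat{\FT_mY}}$ of degree
$q^{\sn(\lambda)}t^{\se(\lambda)}$ which commutes up to homotopy with the
decorations on $Y$, and which is injective on the part of the deformed homology
where the $m$ strands have colors $z$.
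\end{corollary}

\noindent Now let $a\geq b\geq0$ with $a\geq1$, and put
\begin{equation}\label{eq:data}
d=a-b,\qquad m=ac+b(N-c),\qquad \lambda=(a^c,b^{N-c}),
\end{equation}
omitting zero parts. Divide $m$ strands into $a$ bundles of size $c$ followed by
$b$ bundles of size $N-c$. Let $\Omega$ be the web which merges each bundle into
one \textbf{thick edge} and then splits it again by the reflected web. Put
$\mu=([c]!)^a([N-c]!)^b$.

\begin{proposition}\label{prop:reverse}
There is a homotopy equivalence
\[\br{\widehat{\FT_m\Omega}}\simeq
\mu\,Q^{(N-1)m-\nu d^2}\,t^{\se(\lambda)}\,C(\Lambda_{a,b}).\]
Up to homotopy, it intertwines the decorations on the first $a$ thick edges with
those on the $a$ forward components of $\Lambda_{a,b}$.
\end{proposition}

\noindent Together, the last two statements give our main computation.

\begin{thm}\label{thm:torus}
The complex $C(\Lambda_{a,b})$ contains a cycle $v_{a,b}$ of degree
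$T^0Q^{\nu(d^2-2a)}$ whose class in $H_Z(\Lambda_{a,b})$ satisfies
$\pi_I(v_{a,b})\neq0$ for every $I$. Moreover $j_I(\Lambda_{a,b})=\nu(d^2-2a)$,
that is,
\[s_I(\Lambda_{a,b})=(a-b-1)^2-2b.\]
\end{thm}

\subsection{Parity}\label{ssec:parity}
We first compute $\cH(X^+)$ using half of the Jucys--Murphy braid; compare
\cite[Section 5]{Cat}.

\begin{lemma}\label{lem:half}
If $\ell\geq1$ and $X\in\cK_\ell$ is absorbing, then
$\cH(X^+)\cong t^\ell\cH(X)$ as $R_\ell$-modules.
\end{lemma}
\begin{proof}
Multiply~\eqref{eq:triangle} on the right by
$\sigma_\ell^{-1}\cdots\sigma_1^{-1}$. Since $X^+$ is absorbing, we obtain a
triangle
\[qX\sigma_\ell^{-1}\cdots\sigma_1^{-1}\longrightarrow
X\sigma_\ell\cdots\sigma_1\longrightarrow t^{-\ell/2}X^+.\]
By Lemma~\ref{lem:markov}, the partial trace kills the first term and takes the
second to $t^{1/2}X\sigma_{\ell-1}\cdots\sigma_1\simeq t^{\ell/2}X$. Hence
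$\pTr(X^+)\simeq t^\ell X$.
\end{proof}

\begin{lemma}\label{lem:braids}
Suppose $k\geq1$ and $p_1=\ell\geq1$. Put
$\tau=\sigma_{\ell+1}\cdots\sigma_{\ell+k-1}$ and
\[\gamma'=\gamma(\ell+1;p_2+1,\dots,p_k+1),\qquad
\gamma''=\gamma(\ell;p_2,\dots,p_k,0).\]
Then $\gamma(\ell;\mathbf{p})=\JM_{\ell+1}\gamma'$ and
$\gamma'=\tau\gamma''\tau^{-1}$.
\end{lemma}
\begin{proof}
Put $n=\ell+k$, and let $w',w''$ be the words $w$ belonging to
$\gamma',\gamma''$. The word $y=u_2\cdots u_k$ does not contain $\sigma_1$, and
lowering all of its indices by one gives $w''$. Commuting distant generators
shows that $w'=\tau w''$. The braid $\bar u_1\tau=\sigma_1\cdots\sigma_{n-1}$
satisfies $\sigma_{i+1}\bar u_1\tau=\bar u_1\tau\sigma_i$. We also have
\[\FT_{[\ell+1,n]}=\tau\bar\tau\FT_{[\ell+2,n]}
=\bar\tau\FT_{[\ell+2,n]}\tau.\]
Therefore
\[\gamma(\ell;\mathbf{p})=u_1\,y\bar y\,\bar u_1\tau\,\bar\tau\FT_{[\ell+2,n]}
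=u_1\bar u_1\,\tau w''\bar w''\bar\tau\FT_{[\ell+2,n]}=\JM_{\ell+1}\gamma',\]
and $\tau^{-1}\gamma'\tau=w''\bar w''\bar\tau\FT_{[\ell+2,n]}\tau=\gamma''$.
\end{proof}

In the situation of Lemma~\ref{lem:braids}, let $X\in\cK_\ell$ be absorbing and
multiply~\eqref{eq:triangle} by $\gamma'$. The complexes $X$ and $\tau$ involve
disjoint strands, so $X\gamma'\simeq\tau X\gamma''\tau^{-1}$. We obtain a long
exact sequence
\begin{equation}\label{eq:les}
\dots\to q\cH(X\gamma'')\xrightarrow{\ f\ }\cH(X\gamma(\ell;\mathbf{p}))
\xrightarrow{\ g\ }\cH(X^+\gamma')\to\dots
\end{equation}
The map $g$ is $R_{\ell+k}$-linear. The map $f$ is linear after the cyclic
permutation of $x_{\ell+1},\dots,x_{\ell+k}$ given by $\tau$.

\begin{proof}[Proof of Lemma~\ref{lem:parity}]
We use lexicographic induction on $(k,\#\{j:p_j>0\},\ell)$, for all $X$ at once.
If $k=0$ there is nothing to prove. Otherwise there are three cases.
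\begin{itemize}
\item If $p_1<\ell$, then the braid does not involve the first strand, so
\[\cH(X\gamma(\ell;\mathbf{p}))=\cH(\pTr'(X)\gamma(\ell-1;\mathbf{p})).\]
The complex $\pTr'(X)$ is absorbing and $\cH(\pTr'X)=\cH(X)$, so induction
applies.
\item If $p_1=\ell\geq1$, then $\cH(X^+)$ is even by Lemma~\ref{lem:half}. By
induction the outer terms of~\eqref{eq:les} are even, and hence so is the middle
term.
\item If $p_1=\ell=0$, then $X$ is a complex of vector spaces and the module in
question is $\cH(X)\otimes\cH(\FT_k)$. Since $\FT_k=\gamma(1;1^{k-1})$ and
$\one\in\cK_1$ is absorbing, induction applies again.\qedhere
\end{itemize}
\end{proof}

\subsection{Existence of the eigenmaps}
Define $K_1=\one\in\cK_1$ and $K_{\ell+1}=K_\ell^+$. By Lemma~\ref{lem:half},
\begin{equation}\label{eq:K}
\cH(K_\ell)\cong t^{\binom\ell2}\C[x_1],
\end{equation}
and every $x_i$ acts as $x_1$ because $K_\ell$ is absorbing. By
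Lemma~\ref{lem:parity}, the sequence~\eqref{eq:les} is short exact when
$X=K_\ell$.

\begin{proof}[Proof of Lemma~\ref{lem:eigenmaps}]
We induct on the number of blocks, starting from $\cH(\FT_0)=\C$. Put
$\ell=\lambda_1$, $k=m-\ell$ and $M=\cH(K_\ell\gamma(\ell;\ell^k))$. Composing
$\ell-1$ of the maps $g$ gives an $R_m$-linear surjection
\[\cH(\FT_m)=\cH(K_1\gamma(1;1^{m-1}))\twoheadrightarrow
\cH(K_2\gamma(2;2^{m-2}))\twoheadrightarrow\dots\twoheadrightarrow M.\]

Next, for $1\leq j\leq k$ consider the injection
\[f:q\cH(K_\ell\gamma(\ell;\ell^{j-1},0^{k-j+1}))\hookrightarrow
\cH(K_\ell\gamma(\ell;\ell^{j},0^{k-j})).\]
Its cokernel has the form $\cH(K_{\ell+1}\gamma')$ with $\gamma'$ pure, so it is
killed by $x_\ell-x_{\ell+1}$. Thus $f$ becomes bijective after inverting
$\delta=\prod_{i>\ell}(x_\ell-x_i)$, a polynomial fixed by the cyclic
permutation. The $k$th power of that permutation is trivial. The composite of
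these $k$ injections is therefore an $R_m$-linear map
\[q^k\,\cH(K_\ell)\otimes\cH(\FT_k)=q^k\,\cH(K_\ell\gamma(\ell;0^k))
\longrightarrow M\]
which is bijective after inverting $\delta$.

Tensor the generator of~\eqref{eq:K} with the class given by induction for
$(\lambda_2,\lambda_3,\dots)$ and $(z_{\ell+1},\dots,z_m)$. The result is nonzero
at $z$, because $z_1=\dots=z_\ell$. Its image in $M$ is also nonzero at $z$,
because $\delta(z)\neq0$. This image has degree
$q^{\sn(\lambda)}t^{\se(\lambda)}$, since
$\sn(\lambda)=k+\sn(\lambda_2,\lambda_3,\dots)$. Take $\alpha$ to be any
homogeneous lift to $\cH(\FT_m)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:injective}]
Conjugating $Y$ by a braid permutes $z$, and changes the two closures only by
second and third Reidemeister moves. By (W1) and (W3) we may thus assume that
$z$ is as in Lemma~\ref{lem:eigenmaps}. Represent $\alpha$ by a chain map
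$\one\to\FT_m$. By (W4) it induces a map of the required degree which commutes
with decorations on $Y$. It remains to prove injectivity.

Let $\FT_\lambda$ be the product of the full twists on the blocks. It is
obtained from $\FT_m$ by switching some positive crossings between different
blocks, so that the blocks lie at different heights. The identity of $B_i$
defines a chain map $\sigma_i\to\sigma_i^{-1}$, whose cone is equivalent to a
shift of the cone of $x_i-x_{i+1}$ on $\one$. Applying this at each switched
crossing gives a map $\psi:\FT_m\to\FT_\lambda$. It becomes bijective on $\cH$
after inverting the $x_i-x_j$ with $i,j$ in different blocks. Hence $\psi\alpha$
is nonzero at $z$.

The last term of $\FT_\lambda$ is $t^{\se(\lambda)}\one$. Let $\iota$ be its
inclusion. Since $\psi\alpha$ has $T$-degree $2\se(\lambda)$, we have
$\psi\alpha=h\iota$ for some $h\in R_m$, and necessarily $h(z)\neq0$.

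Now close up with $Y$, evaluate at $Z$, and pass to the summand on which the
left action of $(x_1,\dots,x_m)$ is by $z$. Every other term of $\FT_\lambda$ is
a sum of Bott--Samelsons $B_iB_{i'}\cdots$ with $z_i=z_{i+1}$. These contribute
zero by (D1). So $\iota$ becomes an isomorphism and $h$ becomes a nonzero
scalar. It follows that $\alpha$ is injective on the homology of this summand.
\end{proof}

\subsection{Reversing strands}
We use a web form of the isomorphism
$\bigwedge^{N-c}V\cong\bigwedge^NV\otimes(\bigwedge^cV)^*$ for $V=\C^N$. Let $E$
be the web with one vertex from a forward strand labeled $N-c$ to a pair
consisting of a forward strand labeled $N$ and a backward strand labeled $c$.
Let $E'$ be the corresponding web in the other direction.

\begin{lemma}\label{lem:invertible}
Both composites of $E$ and $E'$ are isomorphic to identity webs, with no shift.
\end{lemma}
\begin{proof}
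One composite is a digon on the edge labeled $N-c$, and (W2) removes it for the
factor $\qbinom cc=1$.

For the other, note that a saddle between two edges labeled $N$ is an
isomorphism of degree zero. Indeed, in the evaluation formula of~\cite{RobW}, a
facet labeled $N$ belongs to every monochrome surface and to no bichrome
surface. Cutting a neck in such a facet therefore multiplies the evaluation of
any closed foam by the fixed sign $(-1)^{N(N+1)/2}$. So the two opposite saddles
are inverse up to sign. Apply a saddle to the two edges labeled $N$ in the
second composite. The result is a strand labeled $N$ next to a strand labeled
$c$, the latter carrying a digon with oppositely oriented sides $N$ and $N-c$.
By (W2) this digon is removed for the factor $\qbinom{N-c}{N-c}=1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reverse}]
By a \textbf{cable} we mean a union of blackboard parallel copies of the unknot
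diagram with one positive crossing. Each component of a cable crosses itself
once and crosses each other component twice. We pass through three cables.
\begin{enumerate}[label=(\arabic*)]
\item Add a positive curl to each of the $m$ strands of
$\widehat{\FT_m\Omega}$. A full twist with a curl on every strand is regularly
isotopic to $m$ parallel copies of one curl. So we obtain a cable with $\Omega$
inserted. In each bundle, slide the splitting vertices around the cable until
they meet the merging vertices from the other side, and remove the resulting
digons. This gives
\[\br{\widehat{\FT_m\Omega}}\simeq\mu\,\theta_1^m\br{D_1},\]
where the cable $D_1$ has $a$ forward components labeled $c$ and $b$ forward
components labeled $N-c$.

\item On each of the last $b$ components, insert the digon formed by $E$ and
$E'$. Slide one of its vertices around the component, and cancel it against the
other by Lemma~\ref{lem:invertible}. This gives $\br{D_1}\simeq\br{D_2}$, where
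the cable $D_2$ has $a$ forward and $b$ backward components labeled $c$, and $b$
forward components labeled $N$.

\item At a crossing with labels $N$ and $j$, only $\Gamma_0$ survives
in~\eqref{eq:rickard}. So the positive crossing equals $t^j$ times the negative
one. Switch one crossing for each pair of components involving a label $N$, so
that the components labeled $N$ lie at different heights above the others. This
contributes $t^{N\binom b2+cb(a-b)}$. These components can now be moved off the
diagram by second and third Reidemeister moves. Each is a circle with one
positive curl and contributes $\theta_N^{-1}=t^{N/2}$. Hence
\[\br{D_2}\simeq t^{Nb^2/2+cbd}\br{D_3},\]
where $D_3$ consists of the components labeled $c$.
\end{enumerate}
The cable $D_3$ is a diagram of $\Lambda_{a,b}$ with writhe $d^2$. The total
shift is therefore $\theta_1^m\theta_c^{-d^2}t^{Nb^2/2+cbd}$. This equals
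$Q^{(N-1)m-\nu d^2}t^{\se(\lambda)}$, because
\[-m+cd^2+Nb^2+2cbd=ca^2+(N-c)b^2-m=2\se(\lambda).\]
The first $a$ thick edges persist through all the moves and become the forward
components of $D_3$. The claim about decorations follows from (W3).
\end{proof}

\subsection{Constructing the cycle}
\begin{proof}[Proof of Theorem~\ref{thm:torus}]
Fix $I$. We begin with the lower bound. A saddle between two adjacent,
oppositely oriented components of a cable turns them into a split unknot. So $b$
saddles take $\Lambda_{a,b}$ to the split union $L$ of $T(d,d)$ and $b$ unknots.
This link has a positive diagram with $d(d-1)$ crossings and $d+b$ Seifert
circles. Its chain group in $T$-degree zero comes from the oriented resolution,
and has lowest $Q$-degree $\nu(d^2-2d-b)$. By~\eqref{eq:cylinder},
\begin{equation}\label{eq:lower}
j_I(\Lambda_{a,b})\geq j_I(L)-\nu b\geq\nu(d^2-2d-2b)=\nu(d^2-2a).
\end{equation}

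For the upper bound, let $Q^{-\kappa}$ be the lowest power in $\mu$. By (W2) we
have $\br{\widehat\Omega}\cong\mu\qbinom Nc^{a+b}S$, and this module is generated
under decorations by one element $\omega$ of $Q$-degree $-\kappa-\nu(a+b)$.
After evaluation at $Z$, the element $\omega$ therefore has a nonzero component
in each of the lines in (D1).

Color the strands in each of the first $a$ bundles by the elements of $I$, and
those in each of the last $b$ bundles by the elements of $Z\setminus I$. This
sequence $z$ extends to a coloring of $\widehat\Omega$, and its multiplicities
are the parts of $\lambda$ in~\eqref{eq:data}. Apply the map of
Corollary~\ref{cor:injective} to $\omega$. We obtain a cycle in
$\br{\widehat{\FT_m\Omega}}$ of degree
\[t^{\se(\lambda)}\,Q^{2\sn(\lambda)-\kappa-\nu(a+b)}.\]
Its deformed homology class has a nonzero component on which the first $a$ thick
edges have color $I$.

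Decompose this cycle by Proposition~\ref{prop:reverse}. In at least one summand
we find a homogeneous cycle $v\in C(\Lambda_{a,b})$ whose class in $H_Z$
involves a coloring with all forward components colored $I$. The cycle $v$ has
$T$-degree zero, and its $Q$-degree is at most
\[2\sn(\lambda)-(N-1)m+\nu(d^2-a-b).\]
Here $2\sn(\lambda)=ac(c-1)+b(N-c)(N+c-1)$, so that
$2\sn(\lambda)-(N-1)m=-\nu d$. The bound is thus $\nu(d^2-2a)$.

We claim that this coloring is constant. For $\rho\in Z$, let $n_\rho$ be the
number of forward components whose color contains $\rho$, minus the number of
such backward components. By (D2) applied to the cable $D_3$, the $T$-degree of
the coloring is $\sum_\rho n_\rho^2-cd^2$, and this must be zero. For each of
the $c$ elements $\rho\in I$ we have $n_\rho\geq d\geq0$. Hence $n_\rho=0$ for
all $\rho\notin I$. No forward component contains such a $\rho$, so no backward
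component does either. This proves the claim.

Thus $\pi_I(v)\neq0$. By~\eqref{eq:lower}, the $Q$-degree of $v$ is exactly
$\nu(d^2-2a)$, and this number equals $j_I(\Lambda_{a,b})$. Finally, we have
shown that each of the finitely many functionals $\pi_I$ is nonzero on the
vector space of cycles of this bidegree. We take $v_{a,b}$ outside all of their
kernels.
\end{proof}

\section{The adjunction inequality}
Let $W_r=([0,1]\times S^3)\,\#\,r\CPbar$, with exceptional spheres
$E_1,\dots,E_r$. The cycles $v_{a,b}$ allow us to attach chain maps to
cobordisms in $W_r$. Recall that $N$, $c$ and $Z$ are arbitrary.

\begin{thm}\label{thm:adjunction}
Let $\Sigma\subset W_r$ be a smooth oriented cobordism from $L_0$ to $L_1$, each
component of which meets $L_1$. Put $d_i=\Sigma\cdot E_i$ and
\[\Delta=-\chi(\Sigma)+\sum_{i=1}^r|d_i|(|d_i|-1).\]
There is a chain map $\phi:C(L_0)\to C(L_1)$ of degree $T^0Q^{\nu\Delta}$ such
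that, for every $I$, the functional $\pi_I\phi$ on $H_Z(L_0)$ is a nonzero
multiple of $\pi_I$. Consequently
\[s_I(L_1)\leq s_I(L_0)+\Delta.\]
If $L_0$ and $L_1$ are knots, then $\phi$ is bijective on $H_Z$, and
$j_k(L_1)\leq j_k(L_0)+\nu\Delta$ for every $k$.
\end{thm}
\begin{proof}
Make $\Sigma$ transverse to each $E_i$, so that it meets a tubular neighborhood
of $E_i$ in fiber disks. Say that $a_i$ of them have one sign and $b_i\leq a_i$
have the other, so $a_i-b_i=|d_i|$. The complement of these neighborhoods is
$[0,1]\times S^3$ with $r$ balls removed. On the boundary of the $i$th ball,
$\Sigma$ cuts out $a_i+b_i$ fibers of the positive Hopf fibration. Complex
conjugation preserves the orientation of $S^3$ and reverses all fibers, so this
link is $\Lambda_{a_i,b_i}$ for either sign of $d_i$.

Join the balls to $\{0\}\times S^3$ by disjoint arcs which miss $\Sigma$, and
remove neighborhoods of the arcs. What remains is diffeomorphic to
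$[0,1]\times S^3$. It contains a cobordism $\Sigma'$ from the split union of
$L_0$ and the $\Lambda_{a_i,b_i}$ to $L_1$. Since $\Sigma'$ is $\Sigma$ with
disks removed, each of its components meets $L_1$, and
$\chi(\Sigma')=\chi(\Sigma)-\sum_i(a_i+b_i)$.

Let $\phi'$ be the map of $\Sigma'$ from (D3), and define
\[\phi(x)=\phi'(x\otimes v_{a_1,b_1}\otimes\dots\otimes v_{a_r,b_r}),\]
omitting the factors with $a_i=0$. Its $Q$-degree is $\nu$ times
\[-\chi(\Sigma)+\sum_i(a_i+b_i+d_i^2-2a_i)=\Delta.\]
By (D3), $\pi_I\phi'$ is a nonzero multiple of $\pi_I\otimes\dots\otimes\pi_I$.
Theorem~\ref{thm:torus} now gives the claim about $\pi_I\phi$, and the
inequality for $s_I$ follows.

Every coloring of a knot is constant. So for knots, $\phi$ is given on $H_Z$ by
an invertible diagonal matrix. It therefore maps $\mathcal{F}_j$ injectively to
$\mathcal{F}_{j+\nu\Delta}$ for all $j$, which gives the inequality for $j_k$.
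\end{proof}

\begin{corollary}
If a knot $K$ bounds a smooth connected oriented surface of genus $g$ in
$B^4\,\#\,r\CPbar$, with intersection numbers $d_i$, then for all $N\geq2$,
\[s_N(K)\leq2g+\sum_{i=1}^r|d_i|(|d_i|-1).\]
\end{corollary}
\begin{proof}
Remove a small ball centered on the surface, and apply
Theorem~\ref{thm:adjunction} to the resulting cobordism from the unknot to $K$.
\end{proof}

\noindent The correction term is sharp for every $d\geq1$. The blow-up of the
curve $y^d=x^{d+1}$ is a disk with intersection number $d$ bounded by
$T(d,d+1)$, and this knot has $s_N=d(d-1)$.

\section{Gluck twists}
Say that a homotopy $4$-sphere $X$ \textbf{dissolves} if, for some $r$, there
are orientation-preserving diffeomorphisms $X\,\#\,r\CP\cong r\CP$ and
$X\,\#\,r\CPbar\cong r\CPbar$. Every Gluck twist on a $2$-knot in $S^4$
dissolves, with $r=1$; see~\cite{GS,MMSW}.

Let $U$ be the unknot. The complex $C(U)$ is a shift of the equivariant
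cohomology ring $\cA$ of the Grassmannian of $c$-planes in $\C^N$. This is a
Frobenius algebra over $S$, and it acts on $C(K)$ by decorations at a base
point.

\begin{thm}\label{thm:gluck}
Suppose that $X$ dissolves, and that a knot $K$ bounds a smooth connected
oriented surface of genus $g$ in the complement of an open ball in $X$. Then
\[|j_k(K)-j_k(U)|\leq2\nu g\quad\text{for all }k,\]
and in particular $|s_N(K)|\leq2g$. If $g=0$, then $C(U)$ is a direct summand of
$C(K)$ as a bigraded complex of $\cA$-modules.
\end{thm}
\begin{proof}
Removing a second ball gives a cobordism from $U$ to $K$ in the twice-punctured
$X$. Reversing its direction gives one from $K$ to $U$ in the twice-punctured
$\overline{X}$. Blow up $r$ points away from the surfaces. Both ambient
manifolds become $W_r$, and both surfaces have all $d_i=0$, because they lie in
punctured homotopy spheres. Theorem~\ref{thm:adjunction} gives the inequalities,
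together with maps
\[C(U)\xrightarrow{\ \phi_0\ }C(K)\xrightarrow{\ \phi_1\ }C(U)\]
of degree $Q^{2\nu g}$ which are diagonal and invertible on $H_Z$.

Let $\phi_0'$ be the $\cA$-linear map with $\phi_0'(1)=\phi_0(1)$. Let $\phi_1'$
be the unique $\cA$-linear map with $\varepsilon\phi_1'=\varepsilon\phi_1$,
where $\varepsilon$ is the Frobenius trace. These are chain maps of the same
degree as before. On $H_Z$ they agree with $\phi_0$ and $\phi_1$, since diagonal
maps are already $\cA$-linear. If $g=0$, then $\phi_1'\phi_0'$ is an
$\cA$-linear endomorphism of $\cA$ of degree zero, and hence a scalar. It is
invertible on $H_Z(U)$, so the scalar is nonzero.
\end{proof}

\noindent For $c=1$, the last statement says that the distinguished summand of
the equivariant complex, which Lewark and Lobb~\cite{LL19} showed to be a
concordance invariant, is that of the unknot. So the test of~\cite{FGMW} fails
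on Gluck twists for every invariant extracted from that summand as well.

\section{Further work}
We have worked over $\C$, and we have not treated negative definite manifolds
other than $r\CPbar$. We also do not claim that the map in
Theorem~\ref{thm:adjunction} is independent of choices. Making the cycles
$v_{a,b}$ compatible with the annulus maps between cables would be a step toward
extending the results of Ren and Willis~\cite{RenW} on skein lasagna modules
from $N=2$ to all $N$.

\end{document}
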